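\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sV}{\mathsf V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

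\title{Fullness and solidity of warped wedge algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,U,\Omega)$ be a two-dimensional Borchers triple with unique vacuum in which both lightlike translation groups are non-trivial, and let $M_\kappa$, $\kappa>0$, be its deformation by warped convolution. We show that every state which reproduces the vacuum correlations between $M_\kappa$ and its commutant has zero momentum. In the presence of a mass gap it follows that $M_\kappa$ is a full factor of type ${\rm III}_1$, for every $M$ and every $\kappa>0$. This extends to all space-time dimensions, provided the deformation involves time.

For the massive Majorana field we show that $M_\kappa$ is moreover solid, hence prime. This algebra belongs to the integrable model with scattering function $-e^{ia\sinh\theta}$, $a>0$, so that we obtain a full and solid twisted Araki--Woods factor whose twist is unitary.
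\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ be a factor on a separable Hilbert space. A bounded sequence $(x_n)$ in $N$ is called {\it central} if $[x_n,y]\to0$ strongly for every $y\in N$, and {\it trivial} if it differs from a sequence of scalars by a strong null sequence. If all central sequences are trivial, then $N$ is {\it full} in the sense of Connes (\cite{Co74}). At the other extreme lie the {\it strongly stable} factors, those which absorb the hyperfinite ${\rm II}_1$ factor. We call $N$ {\it solid} if $D'\cap N$ is injective for every diffuse subalgebra $D$ which is the range of a faithful normal conditional expectation (\cite{Oz04,HR15}). It is {\it prime} if it is not a tensor product of two diffuse factors.

The algebras of local Quantum Field Theory are expected to lie at the strongly stable end. Under standard phase space and scaling assumptions they are copies of the hyperfinite ${\rm III}_1$ factor (\cite{BDF87}). Strong stability is also what makes the maximal violation of Bell's inequalities between complementary wedges independent of the state (\cite{SW87,SW88}).

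A wedge-local theory is encoded in a {\it Borchers triple} $(M,U,\Omega)$, consisting of the algebra of one wedge, the translations and the vacuum. Generalizing the fields on noncommutative Minkowski space of Grosse and Lechner (\cite{GL07}), Buchholz, Lechner and Summers deformed every such triple into a family $(M_\kappa,U,\Omega)$, $\kappa\ge0$, by {\it warped convolution} (\cite{BS08,BLS11}). The deformation changes the S-matrix but not the modular objects, so that $M_\kappa$ is again of type ${\rm III}_1$. In their discussion of equivalence, they remark that the algebras in Borchers triples are generically hyperfinite, hence all isomorphic (\cite[\S4]{BLS11}). This leaves the problem of deciding which kind of factor $M_\kappa$ actually is.

For free fields this is part of a second problem. Here $M_\kappa$ is a twisted Araki--Woods algebra, a class whose internal structure is little understood for general twists (\cite{CL23}, \cite[\S3.3]{Le23}). Fullness and solidity have been established for free Araki--Woods factors (\cite{Sh97,HR15}) and for many $q$-deformed ones (\cite{HI20,KSW23,DT25}). All these twists have norm less than one. The twists coming from scattering functions are unitary, as are the Bose and Fermi twists, whose algebras are hyperfinite.

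The closest earlier results that we know are the following. Lechner and Scotford showed for a deformed free field that lightlike translates of $M_\kappa$ have trivial relative commutant (\cite{LS22}). Penington and Tabor found that the analogous twisted product of two chiral algebras approaches a free product under large relative boosts (\cite{PT25}). Neither statement decides fullness. Borchers triples built directly as free products were studied in \cite{LTU19}.

In the present paper we prove, for every $\kappa>0$:
\begin{itemize}
\item[(F)] {\it Fullness.} If the triple has a unique vacuum and a mass gap, then $M_\kappa$ is full (Theorem~\ref{thm:full}, and Corollary~\ref{cor:dim} for higher dimensions).
\item[(S)] {\it Solidity.} For the massive Majorana field in two dimensions, $M_\kappa$ is solid and prime (Theorem~\ref{thm:solid}).
\end{itemize}
Assertion (F) requires no Fock structure, no local observables and no phase space condition.

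The proof of (F) runs as follows. A central sequence defines a state which $M_\kappa$ and $M_\kappa'$ together cannot distinguish from the vacuum. Averaging over boosts sends each lightlike momentum to $0$ or $\infty$. At infinite momentum the deformation separates the two algebras so far that translates of $M_\kappa$ which leave the wedge can be projected back into $M_\kappa$. A Reeh--Schlieder argument shows that such a projection cannot have one-sided spectrum. A second geometric effect of the deformation nevertheless produces one that does.

The idea of locating central states ``at infinity'' is familiar from group factors (\cite{AO75,Oz04,BC15}), and the annihilators we use are detectors in the sense of Araki and Haag (\cite{AH67}). The last step in the proof of (S) is Ozawa's argument.

\medskip\noindent{\bf Content of this paper:}
Section~\ref{sec:2} fixes the setting and contains the two geometric lemmas. In Section~\ref{sec:3} we prove that states with vacuum correlations have zero momentum (Theorem~\ref{thm:zero}) and derive (F). Section~\ref{sec:4} is devoted to (S), and Section~\ref{sec:5} lists what remains open. The Fourier calculus for warped convolutions is collected in Appendix~\ref{app}.

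\subsection*{Notation}
\begin{itemize}
\item We use light cone coordinates $x=(u,v)$ and momenta $k=(p,r)$, with
\[ k\cdot x=pu-rv,\qquad k\wedge k'=pr'-rp'. \]
The closed right wedge is $W=[0,\infty)^2$, and $e_1=(1,0)$, $e_2=(0,1)$.
\item We put $\tilde f(k)=\int f(x)e^{ik\cdot x}dx$. Accordingly, $\tilde h(p)=\int h(u)e^{ipu}du$ for functions of $u$, and $\tilde g(r)=\int g(v)e^{-irv}dv$ for functions of $v$.
\item $\R_\pm$ are the open half-lines. Scalar products are linear in the second argument.
\end{itemize}

\section{Warped Borchers triples}\label{sec:2}

In this section we recall the deformation and derive two facts on localization. Both express that the deformation moves an operator into the wedge by an amount proportional to the momentum it meets.

\subsection{Borchers triples}

We consider the following setting:
\begin{itemize}
\item[(T1)] $M$ is a von Neumann algebra on a separable Hilbert space $\cH$, with a cyclic and separating unit vector $\Omega$.
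\item[(T2)] $U(u,v)=e^{i(uP-vR)}$ with strongly commuting operators $P,R\ge0$, and $\ker P\cap\ker R=\C\Omega$.
\item[(T3)] $\alpha_x:=\Ad U(x)$ satisfies $\alpha_x(M)\subseteq M$ for $x\in W$.
\item[(T4)] $P\ne0$ and $R\neq0$.
\end{itemize}
We write $\omega=\la\Omega,\cdot\,\Omega\ra$, and $E$ for the spectral measure of $\Pi=(P,R)$. The triple has a {\it mass gap} if $PR\ge m^2$ on $\Omega^\perp$ for some $m>0$.

Let $\Delta$ be the modular operator, and put $\sigma_\lambda=\Ad\Delta^{it}$ for $\lambda=e^{-2\pi t}$. Borchers' Theorem (\cite{Bo92}) asserts that
\begin{equation}\label{eq:bor}
\sigma_\lambda(P)=\lambda P,\qquad \sigma_\lambda(R)=\lambda^{-1}R.
\end{equation}

\begin{lem}\label{lem:basic}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] $\sigma_\lambda(A)\to\omega(A)1$ weakly for $A\in M$ and $\lambda\to\infty$, and $M$ is a factor of type ${\rm III}_1$.
\item[\rm(b)] For $j=1,2$, there exists $s\in\R$ with $\alpha_{se_j}(M)\not\subseteq M$.
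\end{itemize}
\end{lem}

\begin{proof}
(a) On $(\ker P)^\perp$ the groups $\Delta^{it}$ and $P^{is}$ satisfy the Weyl relations, so that $\Delta^{it}\to0$ weakly on this space for $|t|\to\infty$. The same holds on $(\ker R)^\perp$, and the two spaces generate $\Omega^\perp$. As $\Omega$ is cyclic for $M'$, the first assertion follows. Hence $\omega$ has trivial centralizer, which implies the second (\cite{Lo79}).

(b) Otherwise the $\alpha_{se_j}$ are automorphisms of $M$ preserving $\omega$, so that $U(se_j)$ commutes with $\Delta$. This contradicts \eqref{eq:bor} and (T4).
\end{proof}

\subsection{Warped convolutions}

Let $\cC$ be the $C^*$-algebra of all $A\in B(\cH)$ for which $x\mapsto\alpha_x(A)$ is norm continuous. It contains all spectral projections of $\Pi$. Its smooth elements form a Fr\'echet algebra $\cC^\infty$, whose norms $\|A\|_n$ involve the derivatives up to order $n$. We put $M^\infty=M\cap\cC^\infty$. For $A\in B(\cH)$ and $f\in\cS(\R^2)$, the weak integral $A(f)=\int f(x)\alpha_x(A)\,dx$ is smooth.

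The {\it momentum transfer} ${\rm sp}(A)$ is the Arveson spectrum of $A$, normalized so that
\[ {\rm sp}(A(f))\subseteq\supp\tilde f \quad\mbox{and}\quad A\,E(D)\cH\subseteq E\big(\overline{D+{\rm sp}(A)}\big)\cH. \]
Elements with compact momentum transfer are dense in $\cC$ and in $\cC^\infty$.

For $\kappa\in\R$, let $Q(p,r)=\kappa(r,p)$, so that $k\cdot Qk'=\kappa\,k\wedge k'$. The {\it warped convolution} of $A\in\cC^\infty$ is
\[ A_\kappa=\int\alpha_{Qk}(A)\,dE(k). \]
We use the following facts from \cite[\S\S2,3]{BLS11} and \cite[Ch.~4]{Ri93a}.
\begin{itemize}
\item[(W1)] The map $A\mapsto A_\kappa$ is linear and commutes with $*$, $\alpha_x$ and $\sigma_\lambda$, and $A_\kappa\Omega=A\Omega$. There exist $n_0$ and $C$ with $\|A_\kappa\|\le C\|A\|_{n_0}$.
\item[(W2)] For $\kappa>0$ and $M_\kappa:=\{A_\kappa: A\in M^\infty\}''$, the triple $(M_\kappa,U,\Omega)$ satisfies (T1--4) with the same modular objects, and
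\[ M_\kappa'=\{B_{-\kappa}:B\in(M')^\infty\}''. \]
\end{itemize}

From now on we fix $\kappa>0$ and put $N:=M_\kappa$. By (W2), Lemma~\ref{lem:basic} applies to $N$. We shall need the following $\sigma$-invariant $C^*$-subalgebras of $\cC$:
\begin{itemize}
\item $\cN$, generated by the $A_\kappa$, $A\in M^\infty$, and $\cN^\circ$, generated by the $B_{-\kappa}$, $B\in(M')^\infty$.
\item $\cD=C^*(\cN,\cN^\circ)$. It acts irreducibly because $N$ is a factor.
\item $\cA_j$, generated by the $\alpha_{se_j}(\cN)$, $s\in\R$, and $\cA$, generated by all $\alpha_x(\cN)$.
\end{itemize}

\begin{defn}
For $A\in M$ and $f\in C_c^\infty(\R_+)$, we consider the operators
\[ A(h\otimes f)_\kappa\ \mbox{ with }\ \tilde h\in C_c^\infty(\R_\pm),\qquad
A(f\otimes g)_\kappa\ \mbox{ with }\ \tilde g\in C_c^\infty(\R_\pm). \]
We write $\cG_1^\pm$ for the set of those of the first kind and $\cG_2^\pm$ for those of the second kind.
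\end{defn}

The elements of $\cG_1^\pm$ raise, resp.\ lower, $P$ by an amount bounded away from zero, and those of $\cG_2^\pm$ do the same for $R$. Approximating $h$ and $g$ by test functions, we see with (W1) that $\cG_j^\pm\subseteq\cA_j$.

\subsection{Two geometric lemmas}

The first lemma refines the commutation theorem behind (W2).

\begin{lem}[Separation Lemma]\label{lem:sep}
For $A\in M^\infty$, $B\in(M')^\infty$ and $z=(u,v)\in\R^2$, we have
\[ [\alpha_z(A_\kappa),B_{-\kappa}]\,E(\kappa R\ge-u,\ \kappa P\ge-v)=0. \]
\end{lem}

\begin{proof}
Let $\Phi,\Psi$ have compact spectral support, with $\Phi$ in the range of the projection. Let $\eps>0$ and $z'=z+(\eps,\eps)$. For $(k,k')$ near the product of the supports of $\Phi$ and $\Psi$, we have $z'+Q(k+k')\in W$. Hence $\alpha_{z'+Q(k+k')}(A)$ lies in $M$ and commutes with $B$. By Lemma~\ref{lem:calc}(c),
\[ \la\Psi,[\alpha_{z'}(A_\kappa),B_{-\kappa}]\Phi\ra=0. \]
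Now let $\eps\to0$.
\end{proof}

The second lemma concerns two operators, neither of which is localized in the wedge. In their product, each is moved into the wedge by the momentum transfer of the other.

\begin{lem}[Shear Lemma]\label{lem:shear}
For $X\in\cG_2^-$ and $Y\in\cG_1^+$, we have
\[ \lim_{\lambda\to\infty}\dist\big(\sigma_\lambda(X)Y,\cN\big)=0. \]
\end{lem}

\begin{proof}
Write $X=A(f_1\otimes g)_\kappa$ and $Y=B(h\otimes f_2)_\kappa$. By \eqref{eq:bor}, $\sigma_\lambda(X)$ is the warped convolution of $\sigma_\lambda(A)\in M$, smeared with $f_1(u/\lambda)g(\lambda v)$. Lemma~\ref{lem:calc}(a) yields
\[ \sigma_\lambda(X)Y=\big(\sigma_\lambda(A),B\big)(F)_\kappa
\quad\mbox{with}\quad F(u,v,u',v')=F_1(u,v')F_2(v,u'). \]
The Fourier transforms of $F_1$ and $F_2$ are
\[ e^{i\kappa pr'}\tilde f_1(\lambda p)\tilde f_2(r')\quad\mbox{and}\quad e^{-i\kappa rp'}\tilde g(r/\lambda)\tilde h(p'). \]
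Carrying out one of the two inverse transforms, we obtain two formulas for each factor:
\begin{align}
2\pi F_1(u,v')&=\int\lambda^{-1}f_1\Big(\frac{u-\kappa r'}{\lambda}\Big)\tilde f_2(r')e^{iv'r'}dr'\label{eq:F1}\\
&=\int f_2(v'+\kappa p)\tilde f_1(\lambda p)e^{-iup}dp,\label{eq:F2}\\
2\pi F_2(v,u')&=\int\lambda g\big(\lambda(v-\kappa p')\big)\tilde h(p')e^{-iu'p'}dp'\label{eq:F3}\\
&=\int h(u'+\kappa r)\tilde g(r/\lambda)e^{ivr}dr.\label{eq:F4}
\end{align}
Choose $\delta>0$ such that $\supp f_1$, $\supp f_2$, $\kappa\supp\tilde h$ and $-\kappa\supp\tilde g$ lie in $[2\delta,\infty)$, and let $\lambda\ge1$. On the supports of the integrands we then have:
\begin{itemize}
\item $\kappa|r'|\ge\delta\lambda$ in \eqref{eq:F1} if $u\le\delta$,
\item $\kappa p\ge\delta$ in \eqref{eq:F2} if $v'\le\delta$,
\item $|v-\kappa p'|\ge\delta$ in \eqref{eq:F3} if $v\le\delta$,
\item $|u'+\kappa r|\ge\delta\lambda$ in \eqref{eq:F4} if $u'\le\delta$.
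\end{itemize}
In each case a Schwartz function is evaluated at an argument of size at least a constant times $\lambda$. Differentiation only produces polynomial factors and derivatives of the same functions. Moreover, every Schwartz seminorm of $F_1$ and $F_2$ grows at most polynomially in $\lambda$.

Let $Z\subseteq\R^4$ be the set where some coordinate is at most $\delta$. For every multi-index $\beta$ and every $n$, we have found that
\[ |\partial^\beta F|\le C_{\beta,n}\lambda^{-n}\ \mbox{ on }Z,\qquad
|\partial^\beta F(w)|\le C_\beta\lambda^{n_\beta}(1+|w|)^{-10}\ \mbox{ on }\R^4. \]
The geometric mean of these bounds shows that $\int_Z|\partial^\beta F|\to0$.

Let $\chi$ be a smooth function with bounded derivatives, supported in $W\times W$ and equal to $1$ outside $Z$. Then $(\sigma_\lambda(A),B)(\chi F)\in M^\infty$, so that its warped convolution lies in $\cN$. The contribution of $(1-\chi)F$ tends to zero in norm by \eqref{eq:sob}.
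\end{proof}

\section{States with vacuum correlations}\label{sec:3}

We call a state on $\cC$ or on $B(\cH)$ {\it vacuum-like} if it coincides with $\omega$ on $\cD$. Our goal is to show that such states have zero momentum. Subsection~\ref{sub:rs} contains the obstruction that we use in all cases, and Subsection~\ref{sub:inv} treats boost invariant states. The general case and fullness follow in Subsection~\ref{sub:full}.

\subsection{A Reeh--Schlieder argument}\label{sub:rs}

\begin{lem}\label{lem:rs}
Fix $j\in\{1,2\}$ and one of the signs $\pm$. There is no bounded linear map $\Xi\colon\cA_j\to N$ which is the identity on $\cN$ and satisfies $\Xi(\cG_j^\pm)\Omega=\{0\}$.
\end{lem}

\begin{proof}
Suppose that $\Xi$ is such a map. As $\Omega$ is separating for $N$, it vanishes on $\cG_j^\pm$. Let $y=A(f_1\otimes f_2)_\kappa$ with $A\in M$ and $f_1,f_2\in C_c^\infty(\R_+)$, and put
\[ y(s)=\alpha_{se_j}(y),\qquad F(s)=\Xi(y(s)). \]
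Then $F$ is bounded and norm continuous, and $F(s)=y(s)$ for $s\ge0$.

If $\tilde h\in C_c^\infty(\R_\pm)$, then $\int h(s)y(s)\,ds\in\cG_j^\pm$, so that $\int h(s)F(s)\,ds=0$. Therefore the Fourier transform of $F$ is supported in a closed half-line, and that of $F^*$ in the opposite one. By (T2), the Fourier transforms of
\[ y(s)\Omega=U(se_j)y\Omega\quad\mbox{and}\quad y(s)^*\Omega=U(se_j)y^*\Omega \]
are both supported in the same closed half-line. Hence one of the functions
\[ (F(s)-y(s))\Omega,\qquad (F(s)-y(s))^*\Omega \]
is the boundary value of a bounded holomorphic function on a half-plane. It vanishes for $s\ge0$, hence identically.

For $s<0$, the operator $F(s)-y(s)$ lies in $\alpha_{se_j}(N)$, for which $\Omega$ is separating. We conclude that $y(s)=F(s)\in N$ for all $s$. The operators $y$ generate $N$ by Lemma~\ref{lem:calc}(b), so this contradicts Lemma~\ref{lem:basic}(b).
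\end{proof}

\subsection{Boost invariant states}\label{sub:inv}

We say that a state $\varphi$ has $P=\infty$ if $\varphi(E(P\le K))=0$ for all $K>0$, and that it has $P=0$ if $\varphi(E(P\le K))=1$ for all $K>0$. The same terminology is used for $R$.

Let $\varphi$ be a $\sigma$-invariant vacuum-like state on $\cC$ with GNS triple $(\pi,\mathcal K,\xi)$. Then $V(d\Omega):=\pi(d)\xi$, $d\in\cD$, defines an isometry $V\colon\cH\to\mathcal K$ intertwining the actions of $\cD$. We put
\[ \Theta\colon\cC\to B(\cH),\qquad\Theta(T)=V^*\pi(T)V. \]

\begin{lem}\label{lem:theta}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] $\Theta$ is a unital contractive $\cD$-bimodule map commuting with $\sigma$. Further, $\omega\circ\Theta=\varphi$ and $\|\Theta(T)\Omega\|^2\le\varphi(T^*T)$.
\item[\rm(b)] If $\varphi$ has $R=\infty$, then $\Theta(\cA_1)\subseteq N$. If it has $P=\infty$, then $\Theta(\cA_2)\subseteq N$. If it has both, then $\Theta(\cA)\subseteq N$.
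\end{itemize}
\end{lem}

\begin{proof}
(a) follows from $\la d_1\Omega,\Theta(T)d_2\Omega\ra=\varphi(d_1^*Td_2)$ and $\Theta(T)\Omega=V^*\pi(T)\xi$.

(b) Suppose that $\varphi$ has $R=\infty$. If $T$ has compact momentum transfer, then
\[ E(R\le K)T=E(R\le K)\,T\,E(R\le K') \]
for some $K'$. Hence $\pi(E(R\le K))=0$ for all $K$. The Separation Lemma, applied with $v=0$, now shows that $\pi(\cA_1)$ commutes with $\pi(\cN^\circ)$. By (a), $\Theta(\cA_1)\subseteq(\cN^\circ)'=N$. The other two cases follow in the same way.
\end{proof}

\begin{prop}\label{prop:three}
No $\sigma$-invariant vacuum-like state on $\cC$ has $(P,R)=(0,\infty)$, $(\infty,0)$ or $(\infty,\infty)$.
\end{prop}

\begin{proof}
{\bf Case 1:} $(P,R)=(0,\infty)$. Each $T\in\cG_1^-$ satisfies $TE(P\le\eps)=0$ for some $\eps>0$, so that $\varphi(T^*T)=0$. By Lemma~\ref{lem:theta}, the restriction of $\Theta$ to $\cA_1$ is a map of the kind excluded by Lemma~\ref{lem:rs}.

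{\bf Case 2:} $(P,R)=(\infty,0)$. The same argument applies with $\cG_2^-$ and $\cA_2$.

{\bf Case 3:} $(P,R)=(\infty,\infty)$. Now $\Theta(\cA)\subseteq N$. Applying Lemma~\ref{lem:rs} to the restriction of $\Theta$ to $\cA_2$, we find an operator $X\in\cG_2^-$ with
\[ \gamma:=\varphi(X^*X)>0. \]
Put $X_\lambda=\sigma_\lambda(X)$. Taking weak limits along an ultrafilter converging to $\lambda=\infty$, we define a bounded linear map
\[ \Xi\colon\cA_1\to N,\qquad\Xi(T)=\gamma^{-1}\lim_\lambda\Theta(X_\lambda^*X_\lambda T). \]
For $y\in\cN$, Lemmas~\ref{lem:theta}(a) and \ref{lem:basic}(a) yield
\[ \Theta(X_\lambda^*X_\lambda y)=\sigma_\lambda\big(\Theta(X^*X)\big)\,y\to\gamma y. \]
Thus $\Xi$ is the identity on $\cN$.

Let $Y\in\cG_1^+$. There exists $\eps>0$ with $XE(R\le\eps)=0$, hence $X_\lambda E(R\le\eps\lambda)=0$. As $\|X_\lambda\|=\|X\|$, it follows that $X_\lambda Y\Omega\to0$. By the Shear Lemma, $X_\lambda Y$ is asymptotically contained in $\cN$, where $\varphi$ and $\omega$ agree. Therefore $\pi(X_\lambda Y)\xi\to0$, and
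\[ \|\Theta(X_\lambda^*X_\lambda Y)\Omega\|\le\|X\|\,\|\pi(X_\lambda Y)\xi\|\to0. \]
So $\Xi(\cG_1^+)\Omega=\{0\}$, contradicting Lemma~\ref{lem:rs}.
\end{proof}

\subsection{Fullness}\label{sub:full}

We can now prove the main result of this section.

\begin{thm}[Zero Momentum Theorem]\label{thm:zero}
Assume {\rm(T1--4)} and $\kappa>0$. Then every vacuum-like state on $B(\cH)$ has $P=0$ and $R=0$.
\end{thm}

\begin{proof}
Suppose that $\varphi$ is vacuum-like and $\delta:=\varphi(E(P>\eps))>0$ for some $\eps>0$. We average the states $\varphi\circ\sigma_\lambda|_\cC$ with an invariant mean on the discrete multiplicative group $\R_+$ which is concentrated at $\infty$. By \eqref{eq:bor}, the result is a $\sigma$-invariant vacuum-like state $\bar\varphi$ with
\[ \bar\varphi(E(P>K))\ge\delta\quad\mbox{for all }K. \]

In its GNS representation $\pi$, consider the projections
\[ q_P=\sup_K\pi(E(P\le K)),\qquad q_R=\sup_K\pi(E(R\le K)). \]
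They commute with $\pi(T)$ whenever $T$ has compact momentum transfer, so they are central. They split $\bar\varphi$ into four positive functionals. These are $\sigma$-invariant because $\sigma$ merely rescales $K$. As $\omega$ is pure on $\cD$, each of them is a multiple of a vacuum-like state.

Under $1-q_P$ we have $P=\infty$. Under $q_P$ we have $P=0$, because the value of a $\sigma$-invariant state on $E(P\le K)$ does not depend on $K>0$. The same holds for $R$. The two functionals under $1-q_P$ have total mass at least $\delta$, so that one of them is non-zero. This contradicts Proposition~\ref{prop:three}.

For $R$ we argue likewise, with a mean concentrated at $0$.
\end{proof}

\begin{thm}[Fullness]\label{thm:full}
Assume {\rm(T1--4)} and $\kappa>0$. Then the following assertions hold:
\begin{itemize}
\item[\rm(a)] Every central sequence $(x_n)$ in $M_\kappa$ satisfies $\|(U(z)-1)x_n\Omega\|\to0$ for all $z\in\R^2$.
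\item[\rm(b)] If there is a mass gap, then every central sequence in $M_\kappa$ is trivial. In particular, $M_\kappa$ is a full factor of type ${\rm III}_1$.
\item[\rm(c)] If there is a mass gap, then $\cD$ contains all compact operators.
\end{itemize}
\end{thm}

\begin{proof}
Let $(x_n)$ be central. We take limits along a free ultrafilter and put
\[ \varphi(T)=\lim\la x_n\Omega,Tx_n\Omega\ra\quad\mbox{for }T\in B(\cH). \]
For $a\in N$ and $\eta,\eta'\in\cH$, we have
\[ \lim\la x_n\eta,x_na\eta'\ra=\lim\la x_n\eta,ax_n\eta'\ra=\lim\la x_na^*\eta,x_n\eta'\ra. \]
So the weak limit of $x_n^*x_n$ lies in the center of $N$, and it equals $\varphi(1)1$. For $a\in N$ and $b\in N'$, we obtain
\[ \varphi(ab)=\lim\la x_n\Omega,x_nab\Omega\ra=\varphi(1)\omega(ab). \]
Hence $\varphi$ is a multiple of a vacuum-like state.

(a) Theorem~\ref{thm:zero} implies that $\varphi(|U(z)-1|^2)=0$, for every choice of the ultrafilter.

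(b) The projection $p_\Omega$ onto $\C\Omega$ equals $E(P\le m/2,\,R\le m/2)$. Thus $\varphi(1-p_\Omega)=0$, which means that $(x_n-\omega(x_n))\Omega\to0$. As $\Omega$ is separating, $(x_n)$ is trivial.

(c) If $\cD$ contains no non-zero compact operator, then $\omega|_\cD$ extends to a state on $B(\cH)$ vanishing on the compact operators. This is impossible, because every vacuum-like state takes the value $1$ on $p_\Omega$. As $\cD$ is irreducible, it contains all compact operators.
\end{proof}

\begin{cor}\label{cor:dim}
Let $(M,U,\Omega)$ be a causal Borchers triple on $\R^d$, $d\ge3$, in the sense of {\rm\cite[\S4]{BLS11}}, on a separable Hilbert space $\cH\neq\C\Omega$, with unique vacuum and a mass gap. Let $Q=Q_e+Q_m$ be an admissible matrix, where $Q_e$ acts in the $(x^0,x^1)$-plane and $Q_m$ along the edge of the wedge. If $Q_e\ne0$, then $M_Q$ is full.
\end{cor}

\begin{proof}
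Translations along the edge act by automorphisms of $M$. Hence $M^\infty$ is closed under the Rieffel product for $Q_m$, and the $A_{Q_m}$, $A\in M^\infty$, form a weakly dense $*$-subalgebra of $M_{Q_m}$.

Restricting $U$ to the $(x^0,x^1)$-plane, we obtain from $M_{Q_m}$ a triple satisfying (T1--4). It has a mass gap because $p_0^2-p_1^2$ dominates the squared mass. By Lemma~\ref{lem:calc}(b), its deformation by $Q_e$ is generated by the operators
\[ \big(A_{Q_m}(f)\big)_{Q_e}=A(f)_Q, \]
where $f$ is a test function on the two-dimensional wedge. These operators generate $M_Q$, so that Theorem~\ref{thm:full} applies.
\end{proof}

\begin{rem}
(a) These results cover the massive Grosse--Lechner fields with non-zero time-space noncommutativity in every dimension, as well as the deformations of interacting massive models.

(b) A factor in standard form and its commutant violate the CHSH inequality maximally in every normal state if and only if the factor is strongly stable (\cite{SW88}). A full factor is not strongly stable. So this property, which holds for injective wedge algebras of local fields (\cite{SW87}), is lost in every massive theory for every $\kappa>0$.
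\end{rem}

\section{Solidity for the Majorana field}\label{sec:4}

We now specialize to a free Fermi field. We verify a version of the Akemann--Ostrand condition in which the compact operators are replaced by operators of bounded momentum (Subsection~\ref{sub:ao}). A compactness lemma then shows that this weaker version suffices for Ozawa's argument (Subsections~\ref{sub:cpt} and~\ref{sub:sol}).

Let $m>0$ and $k(\theta)=(me^\theta,me^{-\theta})$. Let $\cH$ be the antisymmetric Fock space over $L^2(\R,d\theta)$, and let $U(x)$ be the second quantization of multiplication by $e^{ik(\theta)\cdot x}$. We write $a(\psi)$ for the annihilation operators, $\Gamma$ for the parity of the particle number, and
\[ b(\psi)=a(\psi)\Gamma,\qquad c(\psi)=a(\psi)+a(\psi)^*,\qquad c'(\psi)=b(\psi)+b(\psi)^*. \]
Let $\sV$ be the standard subspace of all $\psi$ in the Hardy space of the strip $0<{\rm Im}\,\theta<\pi$ with $\psi(\theta+i\pi)=\overline{\psi(\theta)}$. Its symplectic complement $\sV'$ consists of the complex conjugates of these functions. Then
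\[ M=\{c(\psi):\psi\in\sV\}''\quad\mbox{has the commutant}\quad M'=\{c'(\psi):\psi\in\sV'\}'', \]
and $(M,U,\Omega)$ satisfies (T1--4) with a mass gap (\cite{BL04}). The algebra $M$ is hyperfinite.

The warped creation operators obey the exchange relation with
\[ S(\theta)=-\exp(4i\kappa m^2\sinh\theta), \]
and $N=M_\kappa$ is the wedge algebra of the corresponding integrable model (cf.\ \cite{Le12}).

\subsection{Commutators at large momentum}\label{sub:ao}

Put $E_K=E(P+R\le K)$, and let $\cJ$ be the norm closure of $\bigcup_KE_KB(\cH)E_K$. By density of the operators with compact momentum transfer, $\cC\cJ+\cJ\cC\subseteq\cJ$.

\begin{prop}\label{prop:ao}
There exist weakly dense unital $C^*$-subalgebras $\cN_1\subseteq N\cap\cC$ and $\cN_1^\circ\subseteq N'\cap\cC$ such that $\cN_1$ is locally reflexive and
\[ \dist\Big(\sum_ia_ib_i,\cJ\Big)\le\Big\|\sum_ia_i\otimes b_i\Big\|_{\min}\quad\mbox{for }a_i\in\cN_1,\ b_i\in\cN_1^\circ. \]
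\end{prop}

\begin{proof}
Let $\fA,\fB\subseteq\cC$ be the CAR algebras generated by the $a(\psi)$ and the $b(\psi)$, respectively. Let $\fA_\kappa$ and $\fB_{-\kappa}$ be the norm closures of the warped convolutions of their smooth elements. By \cite[Thm.~2.6]{BLS11}, $\fA_\kappa$ is a quotient of the Rieffel deformation of $\fA$. It is therefore nuclear, since Rieffel deformations of nuclear $C^*$-algebras are nuclear (\cite{Ri93b}). We put
\[ \cN_1=\fA_\kappa\cap N,\qquad\cN_1^\circ=\fB_{-\kappa}\cap N'. \]
These algebras are weakly dense by Lemma~\ref{lem:calc}(b) and its analogue for $M'$. As a subalgebra of a nuclear $C^*$-algebra, $\cN_1$ is locally reflexive (\cite[Ch.~9]{BO08}).

The polynomials in the $a(\psi)$ and $a(\psi)^*$ with $\psi\in C_c^\infty(\R)$ form a dense $\alpha$-invariant space of smooth elements of $\fA$. They are thus dense in $\fA\cap\cC^\infty$ for the Fr\'echet topology. By \eqref{eq:mult}, the warped convolution of a monomial is an absolutely convergent integral of products of translates of the warped factors. So $\fA_\kappa$ is generated by the $a(\psi)_\kappa$, $\psi\in C_c^\infty(\R)$, and likewise $\fB_{-\kappa}$ by the $b(\psi)_{-\kappa}$.

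We have $[a(\psi_1),b(\psi_2)]=0$ and $[a(\psi_1)^*,b(\psi_2)]=\la\psi_2,\psi_1\ra\Gamma$. Hence Lemma~\ref{lem:calc}(c) gives
\[ [a(\psi_1)_\kappa,b(\psi_2)_{-\kappa}]=0,\qquad [a(\psi_1)^*_\kappa,b(\psi_2)_{-\kappa}]=\Gamma\,G(\Pi), \]
where
\[ G(p,r)=\int\overline{\psi_2(\theta)}\psi_1(\theta)\,e^{2i\kappa m(e^\theta r-e^{-\theta}p)}\,d\theta. \]
For $p,r\ge0$ and $\theta$ in a compact set, the first derivative of the phase is at least a positive constant times $p+r$, and the second one is $O(p+r)$. Integration by parts yields $G=O((p+r)^{-1})$, so that $\Gamma G(\Pi)\in\cJ$.

Therefore $\fA_\kappa$ and $\fB_{-\kappa}$ commute modulo the ideal $\cJ\cap C^*(\fA_\kappa,\fB_{-\kappa})$. The inequality now follows from the nuclearity of $\fA_\kappa$.
\end{proof}

\subsection{A compactness property}\label{sub:cpt}

A vector which can be prepared both from the right and from the left wedge has its particles near the edge. The following lemma makes this precise.

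\begin{lem}\label{lem:cpt}
Let $\zeta\in\cH$, and let $\Sigma$ be the set of all vectors of the form $y\zeta=y'\zeta$ with contractions $y\in N$ and $y'\in N'$. Then $E_K\Sigma$ is relatively compact for every $K$.
\end{lem}

\begin{proof}
Fix $\psi\in C_c^\infty(\R)$ and $\chi\in C_c^\infty(\R^2)$. Put $q(\theta)=2m\sinh\theta$ and $\psi_s=U(s,s)\psi=e^{isq}\psi$.

\smallskip\noindent{\bf Step 1:} For every $n$, we have
\begin{equation}\label{eq:tail}
\|\chi(\Pi)a(\psi_s)y\Omega\|\le C_n\|y\|(1+|s|)^{-n}
\end{equation}
if $y\in N$ and $s\le0$, or if $y\in N'$ and $s\ge0$.

We treat the first case. The function $\psi_0(\theta)=\exp(-(\theta+i\pi/2)^2)$ lies in $\sV'$ and has no zeros. Hence $b(\psi)=B(g)$ for $B=c'(\psi_0)\in M'$ and a Schwartz function $g$ whose Fourier transform is supported near the negative mass shell.

Let $d(x)$ be the distance from $x$ to the complement of $-W$, and put $D_x=\alpha_x(b(\psi))_{-\kappa}$. Cutting off $g(\cdot-x)$ outside $-W$, we find with (W1) and (W2) an operator $D'_x\in N'$ with
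\[ \|D_x-D'_x\|\le C_n(1+d(x))^{-n}. \]
Since $D_x\Omega=0$ and $D'_x$ commutes with $y$, it follows that
\[ \|D_xy\Omega\|\le2C_n\|y\|(1+d(x))^{-n}. \]
By \eqref{eq:mult}, there is a Schwartz function $G$ on $\R^4$, independent of $s$, with
\[ \chi(\Pi)b(\psi_s)=\iint G(x,x')\,U(x')D_{x+(s,s)}\,dx\,dx'. \]
Indeed, one only has to undo the phase $e^{-i\kappa l\wedge k'}$, where the transfer $l$ and the final momentum $k'$ range over compact sets. As $d(x+(s,s))\ge|s|-|x|$ and $b(\psi_s)=-\Gamma a(\psi_s)$, we obtain \eqref{eq:tail}.

The second case is proved in the same way, with $c(\overline{\psi_0})\in M$ and $a(\psi)_\kappa$.

\smallskip\noindent{\bf Step 2:} Let $\eta_n$ denote the $n$-particle component of $\eta\in\cH$. As a function of $s$, the $(n-1)$-particle component of $\chi(\Pi)a(\psi_s)\eta$ is the Fourier transform, in the variable $q_1=q(\theta_1)$, of
\[ \eta_n^\flat=\sqrt n\,\frac{\overline{\psi(\theta_1)}}{q'(\theta_1)}\,\chi\big(k(\theta_2)+\dots+k(\theta_n)\big)\,\eta_n(\theta_1,\dots,\theta_n). \]
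Only finitely many $n$ contribute, so that Plancherel's Theorem gives
\[ \int\|\chi(\Pi)a(\psi_s)\eta\|^2ds\le C\|\eta\|^2. \]
Given $\eps>0$, choose $t\in N$ and $t'\in N'$ such that $t\Omega$ and $t'\Omega$ are within $\eps$ of $\zeta$. Each $\eta=y\zeta=y'\zeta\in\Sigma$ is then within $\eps$ of both $yt\Omega$ and $y't'\Omega$. With \eqref{eq:tail} we arrive at
\[ \sup_{\eta\in\Sigma}\int_{|s|>L}\|\chi(\Pi)a(\psi_s)\eta\|^2ds\le4C\eps^2+C_\eps L^{-1}. \]
Hence the functions $\eta_n^\flat$, $\eta\in\Sigma$, are equicontinuous in $L^2$ under translations of $q_1$.

\smallskip\noindent{\bf Step 3:} Pick $\chi_0\in C_c^\infty(\R^2)$ with $E_K\chi_0(\Pi)=E_K$. The function
\[ \chi_0\big(k(\theta_1)+\dots+k(\theta_n)\big) \]
has compact support in $\R^n$ and vanishes identically for large $n$. We may therefore choose $\psi$ and $\chi$ such that $(\chi_0(\Pi)\eta)_n$, $n\ge1$, is the product of $\eta_n^\flat$ with a fixed test function.

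By Step 2 these functions are equicontinuous under translations of $q_1$. By antisymmetry the same holds for every $q_j$. They are bounded in $L^2$ and have a common compact support, so that the Kolmogorov--Riesz Theorem applies.
\end{proof}

\subsection{Solidity}\label{sub:sol}

We recall the following criterion from \cite[Lemma~5]{Oz04}. Neither its statement nor its proof involves a trace.

\begin{lem}[Ozawa]\label{lem:oz}
Let $\cN_1\subseteq N$ and $\cN_1^\circ\subseteq N'$ be weakly dense unital $C^*$-subalgebras, with $\cN_1$ locally reflexive. Let $\eps_L\colon N\to L$ be a normal conditional expectation. If $a\otimes b\mapsto\eps_L(a)b$ is bounded on $\cN_1\otimes_{\min}\cN_1^\circ$, then $L$ is injective.
\end{lem}

\begin{thm}[Solidity]\label{thm:solid}
For the massive Majorana field and every $\kappa>0$, the factor $M_\kappa$ is full, solid and prime.
\end{thm}

\begin{proof}
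Fullness follows from Theorem~\ref{thm:full}.

Let $D\subseteq N$ be a diffuse subalgebra with expectation. It has a faithful normal state with diffuse centralizer (\cite[Lemma~2.1]{HU16}). Composing with the expectation, we obtain a faithful normal state $\rho$ on $N$ and a Haar unitary $w\in D$ in its centralizer. The algebras
\[ D'\cap N\subseteq L:=\{w\}'\cap N \]
are invariant under the modular group of $\rho$, so they are ranges of $\rho$-preserving expectations. It thus suffices to show that $L$ is injective.

Let $\Lambda\colon B(\cH)\to B(\cH)$ be a pointwise weak cluster point of the maps $\frac1n\sum_{j=1}^n\Ad w^j$. It is a completely positive $N'$-bimodule map, and it restricts to $\eps_L$ on $N$.

Let $\zeta$ be the vector in the natural cone representing $\rho$, and let $J$ be the modular conjugation. The vectors
\[ w^{-j}\zeta=Jw^jJ\zeta \]
lie in the set $\Sigma$ of Lemma~\ref{lem:cpt} and tend weakly to zero. Hence $\|E_Kw^{-j}\zeta\|\to0$ for every $K$, and therefore $\la\zeta,\Lambda(T)\zeta\ra=0$ for all $T\in\cJ$.

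For $b\in\cN_1^\circ$, we have $b^*E_Kb\in\cJ$, so that $\la b\zeta,\Lambda(E_K)b\zeta\ra=0$. As $\zeta$ is cyclic for $\cN_1^\circ$, we get $\Lambda(E_K)=0$. Consequently $\Lambda$ vanishes on $\cJ$, and Proposition~\ref{prop:ao} yields
\[ \Big\|\sum_i\eps_L(a_i)b_i\Big\|=\Big\|\Lambda\Big(\sum_ia_ib_i\Big)\Big\|\le\Big\|\sum_ia_i\otimes b_i\Big\|_{\min}. \]
By Lemma~\ref{lem:oz}, $L$ is injective. So $N$ is solid.

Finally, suppose that $N$ is a tensor product of two diffuse factors. Each is the relative commutant of the other, so that both are injective, and so is $N$. But the injective ${\rm III}_1$ factor is the Araki--Woods factor (\cite{Ha87}), which is not full.
\end{proof}

\section{Perspectives}\label{sec:5}

\subsection{Massless theories}
Without a mass gap, Theorem~\ref{thm:full}(a) only says that central sequences carry no momentum. We have not determined which sequences of this kind occur. A natural test case is the twisted product of two chiral theories from \cite{PT25}.

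\subsection{Bose fields and isomorphism classes}
Our proof of solidity needs a locally reflexive dense subalgebra, which we obtained from the CAR algebra. We do not know a substitute for the Bose field, so that for the Grosse--Lechner model we obtain fullness but not solidity. It also remains open whether the factors in Theorem~\ref{thm:solid} depend on $\kappa m^2$, and whether they are free Araki--Woods factors.

\appendix

\section{Fourier calculus for warped convolutions}\label{app}

In this appendix we record three consequences of the definition of $A_\kappa$. The product formula is the Fourier form of \cite[Lemma~2.4]{BLS11}.

Let $A_1,\dots,A_n\in\cC$ have compact momentum transfer, and let $\Phi\in\cH$ have compact spectral support. The bounded function
\[ (x_1,\dots,x_n,y)\mapsto\alpha_{x_1}(A_1)\cdots\alpha_{x_n}(A_n)U(y)\Phi \]
has a compactly supported Fourier transform, in variables $(l_1,\dots,l_n,k)$. Every smooth function of these variables therefore acts on it as a Fourier multiplier, that is, by convolution with a Schwartz function.

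By definition, $(A_1)_{\kappa_1}\cdots(A_n)_{\kappa_n}\Phi$ is the value at the origin after applying the multiplier
\begin{equation}\label{eq:mult}
\exp\Big(i\sum_{j=1}^n\kappa_j\,l_j\wedge(k+l_{j+1}+\dots+l_n)\Big).
\end{equation}
Identities between such expressions can thus be checked on the multipliers. By (W1), they extend to $\cC^\infty$.

For $A,B\in B(\cH)$ and $F\in\cS(\R^4)$, we put
\[ (A,B)(F)=\iint F(x,x')\alpha_x(A)\alpha_{x'}(B)\,dx\,dx'. \]
This operator is smooth, and (W1) gives
\begin{equation}\label{eq:sob}
\|(A,B)(F)_\kappa\|\le C\|A\|\|B\|\sum_{|\beta|\le n_0}\|\partial^\beta F\|_{L^1}.
\end{equation}

We also need double spectral integrals. Let $\Phi,\Psi$ have compact spectral support, and let $T\colon\R^4\to B(\cH)$ be smooth. Near the product of the supports, write
\[ T(k,k')=\iint e^{ik\cdot y-ik'\cdot y'}\check T(y,y')\,dy\,dy' \]
with an operator-valued Schwartz function $\check T$, and define
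\[ \iint\la dE(k')\Psi,T(k,k')\,dE(k)\Phi\ra:=\iint\la U(y')\Psi,\check T(y,y')U(y)\Phi\ra\,dy\,dy'. \]
This only depends on the values of $T$ near the product of the supports.

\begin{lem}\label{lem:calc}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] For $A,B\in B(\cH)$ and $f,f'\in\cS(\R^2)$, we have $A(f)_\kappa B(f')_\kappa=(A,B)(F)_\kappa$, where
\[ \tilde F(l,l')=e^{i\kappa l\wedge l'}\tilde f(l)\tilde f'(l'). \]
\item[\rm(b)] $M_\kappa$ is generated by the operators $A(f_1\otimes f_2)_\kappa$ with $f_1,f_2\in C_c^\infty(\R_+)$ and $A$ in any weakly dense $*$-subalgebra of $M$.
\item[\rm(c)] For $A,B\in\cC^\infty$ and $\Phi,\Psi$ with compact spectral support,
\[ \la\Psi,[A_\kappa,B_{-\kappa}]\Phi\ra=\iint\big\la dE(k')\Psi,\,e^{i\kappa k\wedge k'}[\alpha_{Q(k+k')}(A),B]\,dE(k)\Phi\big\ra. \]
\end{itemize}
\end{lem}

\begin{proof}
(a) follows from \eqref{eq:mult} and
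\[ l\wedge(k+l')+l'\wedge k=l\wedge l'+(l+l')\wedge k. \]

(b) Each $A\in M^\infty$ is a limit in $\cC^\infty$ of operators $A(f_1\otimes f_2)$. For fixed $f$, the map $A\mapsto A(f)_\kappa$ is bounded. By \eqref{eq:mult}, its matrix elements between vectors of compact spectral support have the form
\[ \iint G(x,y)\la\Psi,\alpha_x(A)U(y)\Phi\ra\,dx\,dy\quad\mbox{with }G\in\cS(\R^4). \]
So it is continuous from the strong to the weak operator topology on bounded sequences, and Kaplansky's Density Theorem applies.

(c) Let $l$ and $l'$ be the frequencies belonging to $A$ and $B$. On the left, both orders of the product carry the same phase, namely $\kappa$ times
\[ l\wedge(k+l')-l'\wedge k=-l'\wedge(k+l)+l\wedge k=(l-l')\wedge k+l\wedge l'. \]
On the right we have $k'=k+l+l'$, and the phase is $\kappa$ times
\[ l\wedge(k+k')+k\wedge k'=(l-l')\wedge k+l\wedge l'. \qedhere \]
\end{proof}

\end{document}
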